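\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bg}{\bar g}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rc}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
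\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Dynamical stability of algebraic Ricci solitons without decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Ricci flow near an expanding algebraic soliton on a solvable Lie group of any rank, for perturbations that are small in $C^0$ and need not decay. Under a linear hypothesis, the flow stays uniformly close to the soliton for all time, and it converges to the soliton if the perturbation tends to zero at infinity, however slowly. The nearby eternal solutions are parametrized by bounded measurable functions on the nilradical, on which the flow acts by automorphisms. We verify the hypothesis for several classes of spaces. Apart from spaces with a hyperbolic plane as a factor, these include all solvsolitons with abelian nilradical, all strictly linearly stable Einstein solvmanifolds of rank one, all symmetric spaces of non-compact type, and their products.
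\end{abstract}

\maketitle

\section{Introduction}

Expanding homogeneous solitons model the long-time behavior of many Ricci flows \cite{Lott}. When such a model arises on the universal cover of a closed manifold, the error is periodic and has no reason to decay in space. We therefore ask: if a metric is uniformly close to an expanding homogeneous soliton, does its flow stay close, and where does it go?

Most stability theorems on non-compact manifolds assume decay, for instance that of Schn\"urer, Schulze, and Simon for hyperbolic space \cite{SSS}. Koch and Lamm removed this assumption on Euclidean space \cite{KL}, and Deruelle and Lamm did so for gradient expanders with positive curvature operator \cite{DL}. Bamler treated finite-volume hyperbolic manifolds \cite{Bam14}, and symmetric spaces of non-compact type with no real or complex hyperbolic factor; he asked what happens on the hyperbolic spaces \cite{Bam15}.

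For algebraic solitons, linear stability was studied in \cite{GIK,JPW}. Williams and Wu \cite{WW} deduced dynamical stability from it, for exponentially decaying perturbations of Einstein metrics and for perturbations of solitons supported in a fixed ball. They asked which decay condition suffices for solitons. For the solitons considered below, the answer is that no decay is needed for stability, and that any decay implies convergence.

Let $\bg$ be a \emph{solvsoliton}, that is, a left-invariant metric on a simply connected solvable Lie group $S$ with $\rc=-\id+D$ for a derivation $D$. Let $X$ be the vector field generating the automorphisms $e^{tD}$ of $S$. Then $\bg$ is a fixed point of the \emph{curvature-normalized Ricci--DeTurck flow}
\begin{equation}\label{eq:flow}
\p_t g=-2\rc(g)-2g+\cL_Xg+\cL_{W(g)}g,\qquad W(g)=\tr_g(\nabla^g-\nabla^{\bg}),
\end{equation}
whose linearization is
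\begin{equation}\label{eq:lin}
\p_th=\mathbf Lh:=\Delta_Lh-2h+\cL_Xh.
\end{equation}
The soliton is \emph{strictly linearly stable} if $(\mathbf Lh,h)\le-\lambda_0\|h\|_{L^2}^2$ for some $\lambda_0>0$ and all compactly supported $h$.

We need a condition adapted to the supremum norm. Write $\fs=\fa\oplus\fn$, where $\fn$ is the Lie algebra of the nilradical $N$. There is an orthonormal basis $(Y_i)$ of $\fn$ with $[A,Y_i]=\alpha_i(A)Y_i$ for $A\in\fa$, and $DY_i=D_iY_i$. Extend the \emph{roots} $\alpha_i$ to space-time by
\[
\alpha_i(n\exp A,t)=\alpha_i(A)+tD_i .
\]
We call $\bg$ \emph{linearly stable at infinity} if, for each $i$ and all small $\theta>0$, the evolution operator of \eqref{eq:lin} decays exponentially in the norm $\sup_S e^{-\theta\alpha_i}|h|$.

\begin{thm}\label{thm:stab}
Let $(S,\bg)$ be a solvsoliton that is linearly stable at infinity. There are $\epsilon,C>0$ for which the following hold.
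\begin{itemize}
\item[(a)] If $\|g(0)-\bg\|_\infty\le\epsilon$, then the solution of \eqref{eq:flow} exists for all $t\ge0$, and $\|g(t)-\bg\|_\infty\le C\|g(0)-\bg\|_\infty$.
\item[(b)] If $g,g'$ are two such solutions and $|g(0)-g'(0)|$ tends to zero at infinity, then $\|g(t)-g'(t)\|_\infty\to0$. The convergence is exponential if $g(0)-g'(0)\in L^q$ for some $q<\infty$.
\end{itemize}
In particular, $g(t)\to\bg$ uniformly whenever $|g(0)-\bg|$ tends to zero at infinity.
\end{thm}

Without decay the flow need not return to $\bg$. Our second theorem describes all its possible limits. Let $\fp$ be the space of symmetric derivations of $\fs$ that vanish on $\fa$ and are trace-orthogonal to $\ad\fa$. A solution is \emph{eternal} if it is defined for all $t\in\RR$.

\begin{thm}\label{thm:eternal}
Let $(S,\bg)$ be as in Theorem \ref{thm:stab}. There is a map $\varphi\mapsto g_\varphi$ from a ball about $0$ in $L^\infty(N;\fp)$ to the eternal solutions of \eqref{eq:flow}, which sends $0$ to $\bg$, is bi-Lipschitz for the supremum norms, and has the following properties.
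\begin{itemize}
\item[(a)] Every eternal solution that is uniformly sufficiently close to $\bg$ is one of the $g_\varphi$.
\item[(b)] $g_\varphi(t+s)=g_{\varphi\circ e^{sD}}(t)$.
\item[(c)] For $g$ as in Theorem \ref{thm:stab}, every sequence of space-time translates of $g$ (cf.~Subsection \ref{sec:geom}) with base times tending to infinity subconverges smoothly to some $g_\varphi$.
\item[(d)] If $\bg$ is Einstein, then each $g_\varphi$ is a fixed Einstein metric, and every solution in Theorem \ref{thm:stab} satisfies $\|\rc(g(t))+g(t)\|_\infty\to0$.
\end{itemize}
\end{thm}

Einstein deformations with more regular boundary data were constructed for rank-one symmetric spaces in \cite{GL,Biq,BL} and for products in \cite{BM}. Thompson found inhomogeneous deformations of certain Einstein solvmanifolds by a symmetry reduction \cite{Tho}. In (d), the data are only measurable and $S$ need not be symmetric.

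It remains to verify the linear hypothesis. Let $d_i>0$ be the eigenvalue on $Y_i$ of the nilsoliton derivation of $\fn$. Let $\Lambda\ge0$ be an upper bound for the curvature operator $\mathring R$ on symmetric $2$-tensors, and let $|\alpha_i|$ be the norm in $\fa^*$.

\begin{thm}\label{thm:linear}
The following are linearly stable at infinity, and hence satisfy the conclusions of Theorems \ref{thm:stab} and \ref{thm:eternal}:
\begin{enumerate}
\item every solvsoliton with abelian nilradical and no factor $\HH^2$;
\item every solvsoliton with $8\Lambda|\alpha_i|^2<d_i^2$ for all $i$;
\item every strictly linearly stable Einstein solvmanifold with $\dim\fa=1$;
\item every Einstein symmetric space of non-compact type with no factor $\HH^2$;
\item every product of solvsolitons that are linearly stable at infinity.
\end{enumerate}
\end{thm}

Class (1) contains $\mathrm{Sol}^3$, and families of Einstein and non-Einstein solitons of every rank. The inequality in (2) is automatic when $\fa=0$, so every three-dimensional solvsoliton other than $\HH^2\times\RR$ is covered. By \cite{JPW}, class (3) contains the Damek--Ricci spaces and all negatively curved Einstein solvmanifolds of dimension at least three. We do not prove that every solvsoliton with no factor $\HH^2$ is linearly stable at infinity. Theorem \ref{thm:stab} reduces the $C^0$-stability of the remaining ones to this linear question.

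\begin{remark}
Some condition at infinity is needed in Theorem \ref{thm:stab}(b). If $\bg$ is not Einstein, then $0\ne D\in\fp$. Let $n_i$ be an exponential coordinate on $N$ with $D_i\neq0$. Then $\varphi=\delta\sin(\log|n_i|)D$ gives non-constant periodic solutions of \eqref{eq:flow} arbitrarily close to $\bg$.
\end{remark}

The elements of $\fp$ are bounded zero modes of $\mathbf L$; on symmetric spaces they are Bamler's cusp deformations. Following Koch and Lamm \cite{KL}, whose method Bamler applied to cusps \cite{Bam14}, we control them with a Carleson norm. Two observations make this possible on a solvable group. First, the linear flow damps derivatives along $N$ exponentially. Second, in suitable coordinates, each nonlinear term acting on the zero modes is either such a derivative or quadratic in quantities controlled by the Carleson norm.

Section 2 fixes notation and computes $\mathbf L$ in a left-invariant frame. Section 3 proves Theorem \ref{thm:linear}. Section 4 introduces the Carleson spaces and solves the linear equation in them. Section 5 proves Theorems \ref{thm:stab} and \ref{thm:eternal}. The appendix states three results that we quote.

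\section{Preliminaries}

\subsection{Notation and convention}
Complete $(Y_i)$ by a basis $(A_j)$ of $\fa$ to a left-invariant orthonormal frame $(e_a)$. In this frame, a symmetric $2$-tensor is a function with values in the space $V$ of symmetric endomorphisms of $\fs$. Vector fields act on such functions componentwise, and $\p h=(e_ah)_a$. We write $\Pi$ for the orthogonal projection of $V$ onto $\fp$, and $a\lesssim b$ for $a\le Cb$.

Metrics are smooth, with bounded $\bg$-covariant derivatives of each order on compact time intervals. The constants $\epsilon$ and $C$ in Theorem \ref{thm:stab} do not depend on these bounds.

\subsection{Geometric assumptions}\label{sec:geom}
By Lauret's structure theorem \cite{Lau}, which extends \cite{Heb}, we may assume the following up to isometry. The sum $\fs=\fa\oplus\fn$ is orthogonal. The subalgebra $\fa$ is abelian and acts by symmetric derivations, and
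\[
\langle A,A'\rangle=\tr(\ad A\,\ad A').
\]
The nilradical satisfies $\rc_\fn=-\id+D_\fn$, where $D_\fn$ is a positive definite derivation commuting with all symmetric derivations of $\fn$. Finally, $D=D_\fn-\ad H$, where $D_\fn$ is extended by zero on $\fa$, and $H\in\fa$ is defined by $\langle H,\cdot\rangle=\tr\ad$.

For $Y\in\fn$, the map $\ad Y$ strictly raises the eigenvalues of $D_\fn$. Hence
\begin{equation}\label{eq:grade}
\tr(B\ad Y)=0\quad\text{whenever }[B,D_\fn]=0 .
\end{equation}

Put $T=\p_t-X$, so that $[T,e_a]=De_a$. We identify space-time with the Lie group $G=\RR T\ltimes S$ by $(x,t)\mapsto\exp(tT)x$. Then $T$ and the $e_a$ are left-invariant, and $d\mu_{\bg}\,dt$ is a left Haar measure. Let $|y|$ be the distance from $y\in G$ to the identity $e$ for the metric in which $(T,e_a)$ is orthonormal. The \emph{translate} of a function $f$ based at $p\in G$ is $f(p\,\cdot)$, and we write $R_yf(p)=f(py)$.

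We have $G=N\hat A$, where $\hat A$ is the abelian group with Lie algebra $\hat\fa=\fa\oplus\RR T$. A \emph{weight} is an element $\zeta\in\hat\fa^*$, viewed as a homomorphism $G\to\RR$, and $|\zeta|$ is the norm of $\zeta|_\fa$. The time $t$ and the roots $\alpha_i$ are weights, and $\alpha_i(H+T)=d_i>0$.

\subsection{The flow and its linearization}
In the frame $(e_a)$, equation \eqref{eq:flow} becomes
\begin{equation}\label{eq:Q}
Tg=\cQ(g):=-2\rc(g)-2g+g(D\cdot,\cdot)+g(\cdot,D\cdot)+\cL_{W(g)}g,
\end{equation}
which is left-invariant on $G$. Its linearization is $Th=Lh$, with $L=-\nabla^*\nabla+2\mathring R$.

Let $\gamma_a=\nabla_{e_a}\in\mathfrak{so}(\fs)$ and $\Gamma_ah=[\gamma_a,h]$. These vanish for $e_a\in\fa$. Therefore
\begin{equation}\label{eq:L}
L=L_0+2\sum_i\Gamma_iY_i,\qquad L_0=\Delta-\cM,\qquad \Delta=\Delta_\fa+\sum_iY_i^2 .
\end{equation}
Here $\Delta_\fa=\sum_jA_j^2-H$, the operator $\Delta$ is the scalar Laplacian, and $\cM=-\sum_i\Gamma_i^2-2\mathring R$ is a symmetric endomorphism of $V$. The next lemma is a form of the second variation formula for left-invariant metrics; cf.~\cite{Heb}.

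\begin{lemma}\label{lem:M}
We have $\cM\ge0$ and $\ker\cM=\fp$. More precisely, put $\delta h=[h\cdot,\cdot]+[\cdot,h\cdot]-h[\cdot,\cdot]$. Then
\begin{equation}\label{eq:M}
\langle\cM h,h\rangle=\tfrac12\sum_{a,b}|\delta h(e_a,e_b)|^2+\sum_j|hA_j|^2+2\sum_a\bigl(\tr(h\ad e_a)\bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For this proof, choose $(e_a)$ to diagonalize $h$, with eigenvalues $h_a$. Put $\mu_{abc}=\langle[e_a,e_b],e_c\rangle$ and $\beta_{abc}=\mu_{abc}\mu_{acb}$. Koszul's formula and the formula for sectional curvature \cite[7.30]{Bes} give
\begin{align*}
|\nabla h|^2&=\sum\mu_{abc}^2\bigl(\tfrac12(h_b-h_c)^2+\tfrac14(h_a-h_b)^2\bigr)+\sum\beta_{abc}(h_a-h_b)(h_a-h_c),\\
\langle\mathring Rh,h\rangle&=\sum\mu_{abc}^2\bigl(\tfrac12h_bh_c-\tfrac34h_ah_b\bigr)+\sum\beta_{abc}\bigl(\tfrac12h_bh_c-h_ah_b\bigr)-\sum\bigl(\tr(h\ad e_a)\bigr)^2 .
\end{align*}
Since $\mu_{abc}^2$ is symmetric in $a,b$ and $\beta_{abc}$ is symmetric in $b,c$, we get
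\[
\langle\cM h,h\rangle=\tfrac12\sum\mu_{abc}^2(h_a+h_b-h_c)^2+\sum\beta_{abc}h_a^2+2\sum\bigl(\tr(h\ad e_a)\bigr)^2 .
\]
Now $\sum_{b,c}\beta_{abc}=\tr\bigl((\ad e_a)^2\bigr)$ is the squared length of the $\fa$-component of $e_a$. This proves \eqref{eq:M}. The description of the kernel follows from \eqref{eq:grade}.
\end{proof}

For $s>0$ and a function $f$ on $G$, let $(K_sf)(\cdot,t)$ be the value at time $t$ of the solution of $Th=Lh$ with data $f(\cdot,t-s)$ at time $t-s$. Define $P_s$ in the same way for the equation $Tu=\Delta u$. By left-invariance,
\[
K_s=\int k_s(dy)R_y
\]
for an $\operatorname{End}(V)$-valued measure $k_s$ on the slice $\{t=-s\}$, and $P_s$ is given by a probability measure. We identify such operators with their measures, and write $\|\cdot\|$ for the total variation.

On compact time intervals, pulling back by $e^{tD}$ removes $X$ and gives parabolic equations with bounded geometry. So the usual Gaussian bounds hold. In particular, if $U$ is a product of $m\geq0$ of the fields $e_a$, and $c>0$, then
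\begin{equation}\label{eq:gauss}
\int e^{c|y|}\,|K_sU|(dy)\le C_{c,m}\,s^{-m/2}\qquad(0<s\le2).
\end{equation}
The same holds for $P_s$.

\section{Linear stability at infinity}

In this section, \emph{solution} means a complex-valued eternal solution of $Th=Lh$. By interior estimates, locally bounded families of solutions are precompact in $C^\infty_{\mathrm{loc}}$.

\subsection{Growth exponents}
For a weight $\zeta$, put
\[
\omega(\zeta)=\inf_{s>0}\frac1s\log\int e^\zeta\,d|k_s|,\qquad \omega_0(\zeta)=|\zeta|^2-\zeta(H+T).
\]
By submultiplicativity, the infimum is also the limit as $s\to\infty$. Thus $\omega$ is convex and upper semicontinuous. Linear stability at infinity means that $\omega(\theta\alpha_i)<0$ for all $i$ and all small $\theta>0$.

Since $P_se^\zeta=e^{s\omega_0(\zeta)}e^\zeta$, the function $\omega_0$ is the corresponding exponent for $P_s$. It always satisfies $\omega_0(\theta\alpha_i)<0$ for small $\theta>0$. Adding $ct$ to $\zeta$ lowers both exponents by $c$.

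\begin{lemma}\label{lem:mode}
If $\omega(\zeta)=0$, there is a non-zero solution with $|h|\le e^\zeta$. If $D=0$, $\zeta(T)=0$, and $\omega(\zeta)\ge0$, there is a non-zero $h$ on $S$ with $|h|\le e^\zeta$ and $Lh=zh$, where $\operatorname{Re}z\ge0$.
\end{lemma}

\begin{proof}
On $e^\zeta C_b(G)$, the operator $K_1$ has spectral radius $1$. Hence there are unit vectors $f_j$ and a number $\lambda$ with $|\lambda|=1$ and $K_1f_j-\lambda f_j\to0$. Replacing $f_j$ by a suitable $e^{-\zeta(p)}f_j(p\,\cdot)$, we may assume $|f_j(e)|\ge\frac12$.

Solve $Th_j=Lh_j$ with data $\lambda^{-m_j}f_j$ at time $-m_j$, where the integers $m_j$ tend to infinity slowly enough. Then $h_j=\lambda^mf_j+o(1)e^\zeta$ at all integer times $m$ with $|m|\le m_j$. A subsequence converges to a multiple of the required solution.

In the second case, apply the same argument to $e^L$ on $e^\zeta C_b(S)$. The limit satisfies $h(t+1)=\lambda h(t)$ with $|\lambda|\ge1$. Take a non-zero Fourier coefficient of $\lambda^{-t}h(t)$.
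\end{proof}

The next proposition lets us test stability with large weights, where the scalar equation has room to spare.

\begin{prop}\label{prop:improve}
Suppose that for each $i$ there is $\theta_i>0$ with $\omega(\theta_i\alpha_i)<0$ and $\omega_0(\theta_i\alpha_i)<0$. Then $\bg$ is linearly stable at infinity.
\end{prop}

\begin{proof}
Let $\omega_0(\zeta)<0$, with $\zeta$ so small that $\omega$ and $\omega_0$ are negative at each $\zeta_i=\zeta+\theta_i\alpha_i$. It suffices to show that $\omega(\zeta)<0$. If this fails, add $\omega(\zeta)t$ to all of these weights, so that $\omega(\zeta)=0$. Put $\Sigma=\sum_ie^{\zeta_i}$. We use two facts.
\begin{itemize}
\item[(i)] A solution with $|h|\lesssim\Sigma$ vanishes, because $h=K_sh\to0$ as $s\to\infty$.
\item[(ii)] An $N$-invariant solution with $|h|\lesssim e^\zeta+\Sigma$ vanishes, because it satisfies $h=e^{-s\cM}P_sh\to0$.
\end{itemize}

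Let $\mathfrak i\subset\fn$ be maximal among the ideals of $\operatorname{Lie}(G)$ that annihilate some non-zero solution $h$ with $|h|\lesssim e^\zeta+\Sigma$. It exists by Lemma \ref{lem:mode}, and $\mathfrak i\ne\fn$ by (ii). Choose a root vector $Z$, with root $\alpha_i$, whose image in $\fn/\mathfrak i$ is non-zero and central. Then
\[
h(p\exp\tau Z)=h\bigl(\exp(\tau e^{\alpha_i(p)}Z)\,p\bigr).
\]
Replace $h$ by $\int\psi(\tau)h(\exp(\tau Z)\,\cdot)\,d\tau$, where $\hat\psi\in C_c^\infty(\RR)$ is chosen so that the result is non-zero. This is again a solution annihilated by $\mathfrak i$, with the same kind of bound.

Put $\Sigma_m=e^{\zeta-m}+\Sigma$ and $C_m=\sup|h|/\Sigma_m$. By (i), $C_m\to\infty$. Weights are constant on the orbits of $Z$, so Bernstein's inequality gives
\begin{equation}\label{eq:bern}
|Zh|\lesssim e^{\alpha_i}C_m\Sigma_m ,
\end{equation}
uniformly in $m$. Choose $p_m$ with $|h(p_m)|\ge\frac12C_m\Sigma_m(p_m)$. Since $|h|\lesssim e^\zeta+\Sigma$, we must have $(e^{-\zeta}\Sigma)(p_m)\to0$. Hence $\alpha_i(p_m)\to-\infty$.

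The solutions $h(p_m\,\cdot)/(C_m\Sigma_m(p_m))$ are bounded by $e^\zeta+\Sigma$, and they subconverge to a non-zero solution. By \eqref{eq:bern}, the limit is annihilated by the ideal $\mathfrak i+\RR Z$. This contradicts maximality.
\end{proof}

\subsection{Abelian nilradicals}
Suppose that $\fn$ is abelian, so that $d_i=1$. Identify $\alpha_i|_\fa$ with a vector in $\fa$. Then $\sum\alpha_i\otimes\alpha_i=\id_\fa$, and hence
\begin{equation}\label{eq:frame}
\Bigl|\sum c_i\alpha_i\Bigr|^2\le\sum c_i^2 .
\end{equation}
In particular $|\alpha_i|\le1$. If equality holds, then $\alpha_i\perp\alpha_j$ for all $j\ne i$, and $\alpha_i,Y_i$ span a factor $\HH^2$.

In the coordinates $p=n\hat a$, we have $Y_i=e^{\alpha_i(\hat a)}\p/\p n_i$, and $T$ and the $A_j$ are constant vector fields on $\hat\fa$. The next estimate is a variant of Koiso's Bochner formula \cite{Koi}, with the connection coefficients multiplied by $\frac32$.

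\begin{lemma}\label{lem:bochner}
If $h=e^{\sqrt{-1}\,\xi\cdot n}f(a)$ with $f\in C_c^\infty(\fa;V\otimes\mathbb C)$, then
\[
\int_\fa\Bigl(|\p h|^2+2\sum_i\operatorname{Re}\langle Y_ih,\Gamma_ih\rangle+\langle\cM h,h\rangle\Bigr)da\ge-\frac14\int_\fa|h|^2\,da .
\]
\end{lemma}

\begin{proof}
We have $\gamma_iv=\langle v,Y_i\rangle\alpha_i-\langle v,\alpha_i\rangle Y_i$, and therefore
\[
[\gamma_i,\gamma_j]v=\langle\alpha_i,\alpha_j\rangle\bigl(\langle v,Y_i\rangle Y_j-\langle v,Y_j\rangle Y_i\bigr).
\]
Let $b$ be the $\fa\times\fa$ block of $h$, let $m_i$ be the $\fa$-component of $hY_i$, and let $c_{ij}=\langle hY_i,Y_j\rangle$. Expanding \eqref{eq:M} gives
\begin{align*}
\tfrac12\langle\cM h,h\rangle&=|b|^2+\sum_i(1+|\alpha_i|^2)|m_i|^2+\tfrac12\sum_{i,j}|\alpha_i-\alpha_j|^2|c_{ij}|^2+\Bigl|\sum_ic_{ii}\alpha_i\Bigr|^2\\
&=\sum_i|\gamma_ih|^2+\sum_{i,j}\langle[\gamma_i,\gamma_j]hY_i,hY_j\rangle .
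\end{align*}
The first line and \eqref{eq:frame} show that $\cM\le2$.

Put $v_a=he_a$ and $\mathcal D_a=e_a+\frac32\gamma_a$. The operators $\mathcal D_a$ are skew-adjoint on functions of the given form. Integration by parts gives
\[
\int\Bigl(\tfrac12\sum|\mathcal D_av_b-\mathcal D_bv_a|^2+\Bigl|\sum\mathcal D_av_a\Bigr|^2\Bigr)
=\int\sum\Bigl(|\mathcal D_av_b|^2+\operatorname{Re}\langle[\mathcal D_a,\mathcal D_b]v_a,v_b\rangle\Bigr).
\]
Here $[\mathcal D_a,\mathcal D_b]=[e_a,e_b]+\frac94[\gamma_a,\gamma_b]$. The three sums $\sum\langle Y_ih,\gamma_ih\rangle$, $\frac12\sum\langle Y_ih,\Gamma_ih\rangle$, and $\sum\langle[e_a,e_b]v_a,v_b\rangle$ all have real part
\[
\mathcal J=\operatorname{Re}\sum_i\bigl(\langle Y_i(h\alpha_i),hY_i\rangle-\langle Y_i(hY_i),h\alpha_i\rangle\bigr).
\]
So the right side is $\int\bigl(|\p h|^2+4\mathcal J+\frac98\langle\cM h,h\rangle\bigr)$. This is non-negative, and the lemma follows from $\cM\le2$.
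\end{proof}

\begin{prop}\label{prop:abelian}
If $\fn$ is abelian, then $\omega\le\omega_0+\frac14$.
\end{prop}

\begin{proof}
It suffices to show that $\omega(\zeta)=0$ implies $\omega_0(\zeta)\ge-\frac14$. Take $h$ from Lemma \ref{lem:mode}. We first reduce to a single frequency.

Fix $m$, and treat the variables $n_i$ in turn. If $h$ is independent of $n_i$, put $\xi_i=0$. Otherwise its Fourier support in $n_i$ contains some $\xi_i\ne0$, and we convolve in $n_i$ to localize near $\xi_i$. We obtain a non-zero solution $h_m=O(e^\zeta)$ whose Fourier support lies in a box
\[
\{\eta:|\eta_i-\xi_i^m|\le|\xi_i^m|/m\ \text{ for all }i\}.
\]
Translation preserves this class of boxes. So we may assume $|h_m|\le e^\zeta$ and $|h_m(e)|\ge\frac12$. A subsequence converges to a non-zero solution. Along it $\xi^m$ is bounded, since otherwise the weak limit would vanish. The limit is bounded in $n$, and its Fourier support is one point $\xi$. Hence it has the form $e^{\sqrt{-1}\,\xi\cdot n}e^{\zeta}f(a,t)$, with $f$ bounded.

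Put $\beta=2\zeta|_\fa-H$. Then
\[
e^{-\zeta}(L-T)e^\zeta=\sum e_a^2+2\sum\Gamma_iY_i-\cM+\omega_0(\zeta)-(T-\beta).
\]
The function $\chi=\exp\bigl(-\delta(1+|a+t\beta|^2)^{1/2}\bigr)$ satisfies $(T-\beta)\chi=0$ and $|\p\chi|\le\delta\chi$. Lemma \ref{lem:bochner} extends to $\chi f$ by approximation, and gives
\[
\frac12\frac d{dt}\int_\fa|\chi f|^2\le\bigl(\omega_0(\zeta)+\tfrac14+\delta^2\bigr)\int_\fa|\chi f|^2 .
\]
The integral is not identically zero, and it is bounded as $t\to-\infty$. So the coefficient is non-negative for every $\delta>0$.
\end{proof}

\subsection{Einstein metrics of rank one}

\begin{prop}\label{prop:rankone}
If $D=0$ and $\dim\fa=1$, then strict linear stability implies linear stability at infinity.
\end{prop}

\begin{proof}
Put $Q=|H|$ and $b_i=d_i/Q$, and let $b=\min b_i$. In the coordinates $x=n\exp(-rH/Q)$,
\[
\alpha_i=-b_ir,\qquad \Delta_\fa=\p_r^2+Q\p_r,\qquad Y_i=e^{-b_ir}\bar Y_i,\qquad d\mu_{\bg}=e^{Qr}dn\,dr,
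\]
where $\bar Y_i$ is left-invariant on $N$. By Lemma \ref{lem:mode}, it suffices to prove the following for small $\sigma>0$: if $Lh=zh$, $\operatorname{Re}z\ge0$, and $|h|\le e^{-\sigma r}$, then $h=0$.

Let $\eta$ be a bounded Lipschitz function with $h\in L^2(\operatorname{supp}\eta)$. Strict linear stability, applied to cutoffs of $\eta h$, gives the Agmon-type inequality
\begin{equation}\label{eq:agmon}
\lambda_0\int\eta^2|h|^2\le\int|\nabla\eta|^2|h|^2 .
\end{equation}
Let $U\subset N$ be the exponential of the unit ball, and put $\Omega_0=U\times[0,\infty)$. Take $\chi\in C_c^\infty(N;[0,1])$ equal to $1$ on $U$, and a cutoff $\chi_0(r)$ equal to $1$ for $r\ge0$ and to $0$ for $r\le-1$. Fix an integer $m\geq2$ with $2mb>Q$, and let $\eta=\chi^m\chi_0$.

\emph{Step 1: a mollification of $h$ is in $L^2(\operatorname{supp}\eta)$.} Let $h_\psi=\int_N\psi(n)h(n\,\cdot)\,dn$, where $\psi\in C_c^\infty(N)$ is a probability density. Then $h_\psi$ satisfies the same hypotheses as $h$. All its derivatives in $n$ are $O(e^{-\sigma r})$, locally uniformly in $n$. Moreover,
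\[
(\p_r^2+Q\p_r-\cM-z)h_\psi=-\sum_i\bigl(e^{-2b_ir}\bar Y_i^2+2e^{-b_ir}\Gamma_i\bar Y_i\bigr)h_\psi .
\]
The operator on the left has no solution $e^{-sr}v$ with $v\neq0$ and $0<\operatorname{Re}s<Q$. Indeed, $\operatorname{Re}(s(Q-s))>0$ in this strip, while $\cM+\operatorname{Re}z\ge0$.

Suppose that all derivatives in $n$ are $O(e^{-\sigma'r})$ as $r\to\infty$, with $\sigma'>0$. Variation of constants then shows that they are $O(e^{-\sigma''r})$ for every $\sigma''<\min(\sigma'+b,Q)$. After finitely many steps the exponent exceeds $Q/2$, which proves the claim.

\emph{Step 2: a uniform bound.} By Young's inequality,
\[
|\nabla\eta|^2\le\tfrac12\lambda_0\eta^2+Ce^{-2mbr}\quad\text{on }\operatorname{supp}\eta .
\]
Now \eqref{eq:agmon} gives $\int_{\Omega_0}|h_\psi|^2\le C$, with $C$ independent of $h$ and $\psi$. Letting $\psi$ tend to a point mass gives $\int_{\Omega_0}|h|^2\le C$.

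\emph{Step 3: growth.} The sets $\Omega_\rho=\exp(\rho H/Q)\Omega_0$ increase and exhaust $S$. Put $E(\rho)=\int_{\Omega_\rho}|h|^2$. Step 2, applied to translates of $h$, gives $E(\rho)\le Ce^{2\sigma\rho}$.

Fix $\ell$ with $\operatorname{supp}\eta\subset\Omega_\ell$. Applying \eqref{eq:agmon} to translates of $\eta$ gives
\[
E(\rho+\ell)\ge(1+c)E(\rho),\qquad c=\lambda_0/\|\nabla\eta\|_\infty^2 .
\]
If $e^{2\sigma\ell}<1+c$, these two bounds force $E=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
We have $\inf_{\theta>0}\omega_0(\theta\alpha_i)=-d_i^2/(4|\alpha_i|^2)$, read as $-\infty$ if $|\alpha_i|=0$. In case (1) this is less than $-\frac14$, so Propositions \ref{prop:abelian} and \ref{prop:improve} apply. Kato's inequality gives $\omega\le\omega_0+2\Lambda$, so (2) also follows from Proposition \ref{prop:improve}. Case (3) is Proposition \ref{prop:rankone}.

For (5), first note that linear stability at infinity implies $\omega(0)\le0$, by convexity. On $S_1\times S_2$, the operator $L$ preserves the splitting of a tensor into its two pure blocks and its mixed block. On the pure blocks, $K_s$ equals $K_s^1\otimes P_s^2$ and $P_s^1\otimes K_s^2$. On the mixed block $\mathring R=0$, so Kato's inequality bounds $|K_s|$ by $P_s^1\otimes P_s^2$. Each of these three kernels has negative exponent at $\theta\alpha_i$ for small $\theta>0$.

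For (4), it now suffices to treat irreducible spaces. Those of rank one belong to (3). For the others, $\omega(0)<0$ by Theorem \ref{thm:bamler}, and $\omega$ is upper semicontinuous.
\end{proof}

\section{Carleson spaces}

From now on, $\bg$ is linearly stable at infinity.

\subsection{Derivatives along the nilradical}

\begin{lemma}\label{lem:kernel}
There is $c>0$ such that
\[
\int e^{c|y|}\,|K_sY_i|(dy)\lesssim s^{-1/2}e^{-cs}\qquad(s>0).
\]
For $s\ge1$ and $n$ in a bounded subset of $N$, we also have
\[
\|K_s(R_n-1)\|+\|K_sY_iY_j\|\lesssim e^{-cs}.
\]
The same estimates hold for $P_s$.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ and $s_0$ with $\int\max_ie^{\theta\alpha_i}\,d|k_{s_0}|<1$. Let $\|\Ad_y\|_\rho$ be the operator norm of $e^{-\rho D_\fn}\Ad_y e^{\rho D_\fn}$ on $\fn$. It is bounded by $Ce^{C|y|}$ uniformly for $\rho\ge0$, and it tends to $\max_ie^{\alpha_i(y)}$ as $\rho\to\infty$. Hence $\int\|\Ad_y\|_\rho^\theta\,d|k_{s_0}|<1$ for some $\rho$. By submultiplicativity,
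\[
\int\|\Ad_y|_\fn\|^\theta\,|k_s|(dy)\lesssim e^{-cs}.
\]

By \eqref{eq:gauss}, $\|K_1(R_n-1)\|\lesssim\min(1,|\log n|)\le|\log n|^\theta$. Also,
\[
K_s(R_n-1)=\int K_1(R_{yny^{-1}}-1)\,k_{s-1}(dy)R_y .
\]
Therefore $\|K_s(R_n-1)\|\lesssim|\log n|^\theta e^{-cs}$ for all $n\in N$ and $s\ge1$.

Let $\mu$ be $K_1Y_i$ or $K_1Y_iY_j$. It annihilates $N$-invariant functions, so its push-forward to $\hat A$ is zero. Writing $y=n\hat a$, we get $\mu=\int\mu(dy)(R_n-1)R_{\hat a}$. The previous estimate and \eqref{eq:gauss} now give $\|K_s\mu\|\lesssim e^{-cs}$.

Finally, \eqref{eq:gauss} gives $\int e^{|y|}d|K_s\mu|\lesssim e^{Cs}$. H\"older's inequality between these two bounds proves the weighted estimate for $s\geq2$, with a smaller $c$. For $s\le2$ it is \eqref{eq:gauss}. The proof for $P_s$ is identical.
\end{proof}

\subsection{Definition and properties of the spaces}
Let $P=\int_0^\infty P_s\,ds$. For a Borel function $f\ge0$ on $G$, put
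\[
\|f\|_\sharp=\sup f+\sup Pf,\qquad \|f\|_*=\|f^2\|_\sharp^{1/2}.
\]
These norms are left-invariant. They satisfy $\|f\|_*\le\|f\|_\sharp$ and $\|ff'\|_\sharp\le\|f\|_*\|f'\|_*$.

An \emph{averaging operator} is an operator $\int R_y\,\nu(dy)$, where $\nu\ge0$ and $\int e^{c|y|}d\nu<\infty$ for some $c>0$. Sums and compositions of averaging operators are averaging operators. The letter $\cA$ denotes one that depends only on $\bg$ and may change from line to line.

\begin{lemma}\label{lem:avg}
Averaging operators are bounded for $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
Let $P_s'$ be the evolution operator of $Tu=\Delta_\fa u$. It is the Gaussian measure on $\fa-sT\subset\hat\fa$ with mean $-s(H+T)$ and covariance $2s\id_\fa$. By Duhamel's formula and Lemma \ref{lem:kernel},
\begin{equation}\label{eq:duh}
P_{s+s'}-P_sP'_{s'}=\int_0^{s'}P_{s+\tau}\sum_iY_i^2\,P'_{s'-\tau}\,d\tau=O(e^{-cs})
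\end{equation}
in total variation, for $s\geq1$.

Fix $\delta>0$, and let $y=n\hat a$ with $|y|\le1$. By Lemma \ref{lem:kernel} and \eqref{eq:duh}, for $s\ge4$,
\[
P_sR_y=P_{s/2}P'_{s/2}R_{\hat a}+O(e^{-cs/2}).
\]
The Gaussians $P'_{s/2}R_{\hat a}$ and $P'_{s/2-t(y)}$ live on the same slice, and their means and covariances differ by $O(1)$. For large $s$, the ratio of their densities is therefore at most $1+\delta$ on a ball of radius $c_\delta s$ about the mean. The mass outside this ball is exponentially small in $s$. Using \eqref{eq:duh} again, we obtain for $f\geq0$
\[
P_sR_yf\le(1+\delta)P_{s-t(y)}f+C_\delta e^{-c_\delta' s}\sup f .
\]
Integrating in $s$ gives $PR_yf\le(1+\delta)Pf+C_\delta\sup f$.

Any $y\in G$ is a product of $\lceil|y|\rceil$ elements of length at most $1$. So for every $\delta>0$ we have $\|R_yf\|_\sharp\le C_\delta e^{2\delta|y|}\|f\|_\sharp$. Apply this to $f^2$ and use Minkowski's inequality.
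\end{proof}

Let $|f|_0(p)$ be the parabolic H\"older norm, with exponent $\frac12$, of $f(p\,\cdot)$ on the open unit ball about $e$. Put
\[
|f|_1=|f|_0+|\p f|_0,\qquad |f|_2=|f|_0+|\p f|_1+|Tf|_0 .
\]
If $(T-L')w=f$ with $L'\in\{\Delta,L_0,L\}$, the interior Schauder estimate, with the $L^1$-norm of $w$ on its right side, reads
\begin{equation}\label{eq:schauder}
|w|_2\le\cA(|w|+|f|_0).
\end{equation}
Here the measure is a multiple of Haar measure on a ball.

For $V$-valued $w$, we measure the local distance from the zero modes by
\[
\kappa_w(p)=|w-\Pi w(p)|_2(p).
\]
If $u$ is $\fp$-valued and $(T-\Delta)u=f$, then \eqref{eq:schauder} and the parabolic Poincar\'e inequality give
\begin{equation}\label{eq:poincare}
\kappa_u\le\cA(|\p u|+|f|_0).
\end{equation}

\begin{defn}
Let $\XX$ be the Banach space of functions $w:G\to V$ with finite norm
\[
\|w\|_\XX=\sup|w|+\|\kappa_w\|_* .
\]
Let $\YY$ be the space of triples $\sigma=(F,I,J)$, where $F=(F^i)$ and $I$ are $\fp$-valued and $J$ is $\fp^\perp$-valued, with finite norm
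\[
\|\sigma\|_\YY=\bigl\||F|_1\bigr\|_*+\bigl\||I|_0\bigr\|_\sharp+\bigl\||J|_0\bigr\|_* .
\]
In equations, $\sigma$ stands for the function $\sum_iY_iF^i+I+J$.
\end{defn}

\subsection{The linear equation}
By Lemma \ref{lem:kernel}, the operators
\[
\Theta=2\sum_i\int_0^\infty K_sY_i\Gamma_i\,ds,\qquad \Theta_0=2\sum_i\int_0^\infty e^{-s\cM}P_sY_i\Gamma_i\,ds
\]
are dominated by averaging operators. They annihilate constants. By \eqref{eq:L},
\begin{equation}\label{eq:conj}
\begin{gathered}
(T-L)(1+\Theta)=T-L_0,\qquad (T-L_0)(1-\Theta_0)=T-L,\\
(1+\Theta)(1-\Theta_0)=1 .
\end{gathered}
\end{equation}
On $C_c^\infty(G)$, the first two identities are Duhamel's formula, and the third follows from them by forward uniqueness. They extend to bounded functions in the sense of distributions. Thus $1+\Theta$ decouples the linear equation.

Let $\mathcal H$ be the space of bounded $\fp$-valued eternal solutions of $Tu=\Delta u$.

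\begin{prop}\label{prop:linear}
\begin{enumerate}
\item There is a bounded left-invariant operator $\cK:\YY\to\XX$ with $(T-L)\cK\sigma=\sigma$. If the triple $\sigma$ vanishes for $t\le t_0$, so does $\cK\sigma$.
\item The bounded eternal solutions of $Tw=Lw$ are the functions $w=(1+\Theta)u_0$ with $u_0\in\mathcal H$. They satisfy $\|w\|_\XX\lesssim\sup|u_0|\lesssim\sup|w|$.
\item If $w=(1+\Theta)u_0+\cK\sigma$, then $u_0=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau P_sw\,ds$ pointwise.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $\Theta$ is bounded on $\XX$. The difference $|w(py)-w(p)|$ is bounded by a multiple of the integral of $\kappa_w$ along a minimizing geodesic from $p$ to $py$. Since $\Theta$ annihilates constants and has an exponential moment, $|\Theta w|\le\cA\kappa_w$. Also $(T-L)\Theta w=2\sum\Gamma_iY_iw$. So \eqref{eq:schauder} gives $|\Theta w|_2\le\cA\kappa_w$, and Lemma \ref{lem:avg} applies.

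Given $u_0\in\mathcal H$ and $\sigma\in\YY$ with $\sup|u_0|+\|\sigma\|_\YY\le1$, put
\[
u=u_0+\int_0^\infty\Bigl(\sum_iP_sY_iF^i+P_sI\Bigr)ds,\qquad v=\int_0^\infty e^{-s\cM}P_sJ\,ds .
\]
Then $(T-L_0)(u+v)=\sigma$. Lemma \ref{lem:kernel} and the positivity of $\cM$ on $\fp^\perp$ give
\begin{equation}\label{eq:pointwise}
|u-u_0|\le\cA|F|+P|I|,\qquad |v|\le\cA|J| .
\end{equation}
Hence $\sup|u|_2\lesssim1$ and $\||v|_2\|_*\lesssim1$, by \eqref{eq:schauder} and Lemma \ref{lem:avg}. Next,
\[
(T-\Delta)|u|^2\le-|\p u|^2+|F|^2+2\sum_iY_i\langle u,F^i\rangle+2|u||I| .
\]
Apply $\int_0^\tau P_s\,ds$ to this inequality. The left side becomes $|u|^2-P_\tau|u|^2$, which is bounded. The terms containing $Y_i$ are bounded by Lemma \ref{lem:kernel}. Letting $\tau\to\infty$ gives $P|\p u|^2\lesssim1$. Then \eqref{eq:poincare} and Lemma \ref{lem:avg} give $\|u+v\|_\XX\lesssim1$.

Taking $u_0=0$ and setting $\cK\sigma=(1+\Theta)(u+v)$ proves (1).

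Taking $\sigma=0$ gives the first inequality in (2). Conversely, if $w$ is a bounded eternal solution, then $u_0=(1-\Theta_0)w$ solves $Tu_0=L_0u_0$. So $u_0=e^{-s\cM}P_su_0$ for all $s$, and $u_0\in\mathcal H$. Now (2) follows from \eqref{eq:conj}.

For (3), the estimate for $\Theta$ and \eqref{eq:pointwise} give $|w-u_0|\le P|I|+f$ with $\|f\|_*<\infty$. We have $P_sP|I|\to0$ pointwise, and $\frac1\tau\int_0^\tau P_sf\,ds\le\tau^{-1/2}\|f\|_*$.
\end{proof}

\section{Dynamical stability}

\subsection{A normal form for the flow}
We first integrate $\fp$ to a family of fixed points. Let $B\in\fp\oplus\ad\fa$. The automorphism $e^{B/2}$ fixes $\fa$ and commutes with $D$ and $D_\fn$. Hence $z=\bg(e^B\cdot,\cdot)$ is a solvsoliton with the same $\fa$, $H$, and $D$.

For any left-invariant metric, any symmetric endomorphism $k$, and any $Z\in\fs$, we have, in an orthonormal frame,
\begin{equation}\label{eq:mean}
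\sum_a\langle\nabla_{e_a}ke_a,Z\rangle=\tr(k\ad Z).
\end{equation}
By this and \eqref{eq:grade}, $W(z)=0$ if and only if $\tr(e^{-B}\ad A)=\tr\ad A$ for all $A\in\fa$. For small $u\in\fp$, the implicit function theorem solves these equations in the form $B(u)=u+\ad A(u)$, with $A(u)=O(|u|^2)$. Define
\[
\Psi(u+v)=e^{B(u)/2}(\id+v)\,e^{B(u)/2},\qquad u\in\fp,\ v\in\fp^\perp .
\]
Then $d\Psi_0=\id$, and $\cQ(\Psi(u))=0$ for constant $u$. With $g=\Psi(w)$ and $w=u+v$, the flow \eqref{eq:Q} becomes
\begin{equation}\label{eq:w}
Tw=(d\Psi_w)^{-1}\cQ(\Psi(w))=:Lw+\cN(w).
\end{equation}

\begin{lemma}\label{lem:normal}
One can write $\cN(w)=\sum Y_iF^i+I+J$, where $F,I,J$ are smooth functions of $(w,\p w,\p^2w)$ vanishing at zero. For $w,w'$ small in $\XX$, this triple satisfies
\[
\|\cN(w)-\cN(w')\|_\YY\lesssim(\|w\|_\XX+\|w'\|_\XX)\|w-w'\|_\XX .
\]
\end{lemma}

\begin{proof}
Put $\varrho=(v,\p w,\p^2w)$. Call an expression \emph{quadratic} if it is a quadratic form in $\varrho$ with coefficients smooth in $w$. The right side of \eqref{eq:w} has the form
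\[
g^{ab}e_ae_bw+f_2(w)(\p w,\p w)+f_1(w)\p w+f_0(w),\qquad f_0|_\fp=0 .
\]
Let $L^{[c]}$ be its linearization at a constant $c\in\fp$. By Taylor's formula in $v$,
\[
\cN(w)=(L^{[c]}-L)w\big|_{c=u}+\text{quadratic terms}.
\]

Choose the $Y_i$ so that each lies in $[\fn,\fn]$ or is orthogonal to it. Let $z=\Psi(c)$. We claim that
\begin{equation}\label{eq:claim}
\Pi L^{[c]}w=\Delta_\fa u+\sum z^{ij}Y_iY_ju+\sum j^i(c)Y_iw,
\end{equation}
where the linear maps $j^i(c):V\to\fp$ vanish on $\fp$ unless $Y_i\in[\fn,\fn]$.

To prove this, compare the DeTurck fields with backgrounds $\bg$ and $z$. They differ by $\tr_g(\nabla^z-\nabla^{\bg})$, which vanishes at $g=z$. Hence
\[
d\cQ_zk=L_zk+\cL_{E(k)}z,\qquad E(k)=-k^{ab}(\nabla^z_{e_a}e_b-\nabla^{\bg}_{e_a}e_b).
\]
Here $L_z$ is the operator \eqref{eq:L} of the soliton $z$, and indices are raised with $z$.

Let $\fp_z$ be the space $\fp$ of the soliton $z$. By the definition of $\Psi$, the kernel of $\Pi(d\Psi_c)^{-1}$ is the $z$-orthogonal complement of $\fp_z$. So each component of this map has the form $\langle\xi,\cdot\rangle_z$ with $\xi\in\fp_z$. Such a $\xi$ lies in $\ker\cM_z$ and vanishes on $\fa$. It is also divergence-free, since
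\[
(\dv_z\xi)(Z)=\tr(z^{-1}\xi\ad Z)-\xi(H,Z)=0 .
\]
Therefore $\langle\xi,\cL_Ez\rangle_z=2\dv_z(z^{-1}\xi E)$, and the field $z^{-1}\xi E$ takes values in $\fn$. The $Y_i$ are divergence-free, so
\[
\langle\xi,d\cQ_zk\rangle_z=\Delta_z\langle\xi,k\rangle_z+\sum_iY_i\bigl(j(k)^i\bigr).
\]
Here $j(k)=\sum j(k)^iY_i$ is defined by
\[
z(j(k),Y)=2\langle\xi,\Gamma^z_Yk\rangle_z+2\xi(E(k),Y),\qquad Y\in\fn .
\]
This gives the form \eqref{eq:claim}.

Now let $k\in d\Psi_c(\fp)$. Then $k$, $\xi$, and $z$ commute with $D_\fn$, and $k$ vanishes on $\fa$. By \eqref{eq:mean} and \eqref{eq:grade}, $E(k)\in\fa$, so $\xi(E(k),\cdot)=0$. If $Y\in\fn$ is $z$-orthogonal to $[\fn,\fn]$, then the $\fn\times\fn$ block of $\nabla^z_Y$ is the skew part of $\ad Y$. So $\langle\xi,\Gamma_Y^zk\rangle_z=0$ by \eqref{eq:grade}. Thus $j(k)\in[\fn,\fn]$, and the claim is proved.

An element of $[\fn,\fn]$ is a linear combination of the operators $Y_iY_j$. By \eqref{eq:claim}, the expression $\Pi(L^{[c]}-L)w|_{c=u}$ is therefore a sum of terms $a(u)Y_i\varrho'$, where $a(0)=0$ and $\varrho'=(v,\p w)$. Each such term is $Y_i(a(u)\varrho')$ plus a quadratic term. We conclude that:
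\begin{itemize}
\item $F$ is a sum of terms $a(u)\varrho'$ with $a(0)=0$;
\item $I$ is quadratic;
\item $J=(1-\Pi)\cN(w)$ is a sum of quadratic terms and terms $a(u)\varrho$ with $a(0)=0$.
\end{itemize}

Finally, $|\varrho|_0+|\varrho'|_1\lesssim\kappa_w$. Put $d=w-w'$ and $\kappa=\kappa_w+\kappa_{w'}$, and use primes for the triple of $w'$. Then
\[
|F-F'|_1+|J-J'|_0\lesssim(|w|_2+|w'|_2)\kappa_d+\kappa|d|_2,\qquad |I-I'|_0\lesssim\kappa\kappa_d+\kappa^2|d|_2 .
\]
These inequalities give the estimate.
\end{proof}

By Lemma \ref{lem:normal}, Proposition \ref{prop:linear}, and the contraction principle, there is $\epsilon_1>0$ with the following property. For $\|w_0\|_\XX\le\epsilon_1$, the equation
\begin{equation}\label{eq:fixed}
w=w_0+\cK\cN(w)
\end{equation}
has a unique solution with $\|w\|_\XX\le2\epsilon_1$. This solution is the limit of the Picard iterates starting at $0$. It is a $2$-Lipschitz function of $w_0$, and vanishes for $w_0=0$.

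\subsection{Stability and convergence}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
(a) Put $\epsilon_0=\|g(0)-\bg\|_\infty$. By Theorem \ref{thm:local}, the solution $g=\Psi(w)$ exists on $[0,3]$ and satisfies $|w|\lesssim\epsilon_0$. Its derivatives up to order four are $O(\epsilon_0)$ on $[1,3]$. Let $\chi(t)$ be a cutoff equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Then
\[
f=(T-L)(\chi w)-\cN(\chi w)
\]
is supported in $\{1\le t\le2\}$, and we extend it by zero. As the triple $(0,\Pi f,f-\Pi f)$, it satisfies $\|f\|_\YY\lesssim\sup|f|_0\lesssim\epsilon_0$.

Let $w[f]$ solve \eqref{eq:fixed} with $w_0=\cK f$. It vanishes for $t\le1$ and solves the same parabolic equation as $\chi w$. By forward uniqueness, the two agree for $t\le3$. For $t\ge2$, the function $w[f]$ solves \eqref{eq:w}, and it has bounded derivatives of every order by parabolic regularity. So it extends the flow for all time. Since $\|w[f]\|_\XX\lesssim\epsilon_0$, this proves (a).

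(b) Choose $r$ so large that the weight $\zeta=\frac1r\sum_i\alpha_i$ has $\omega(\zeta)<0$. This is possible by convexity. Fix $c$ with $0<c<-\omega(\zeta)$, and let $\|f\|_{(r)}=\|e^{ct}f\|_{L^r(G)}$. Since $\det\Ad_y=e^{r\zeta(y)}$, the operator $R_y$ has norm $e^{\zeta(y)-ct(y)}$ for $\|\cdot\|_{(r)}$. Hence $\int_0^\infty K_s\,ds$ is bounded for this norm.

By forward uniqueness, this operator agrees with $\cK$ on sources that vanish for $t\le1$. For such sources, \eqref{eq:schauder} gives
\[
\bigl\||\cK\sigma|_2\bigr\|_{(r)}\lesssim\bigl\||\sigma|_0\bigr\|_{(r)} .
\]
We also have the pointwise bound $|\cN(w)-\cN(w')|_0\lesssim(|w|_2+|w'|_2)|w-w'|_2$. Let $f_1,f_2$ be supported in $\{1\le t\le2\}$, with $\sup|f_j|_0\lesssim\epsilon$. For small $\epsilon$, induction over the Picard iterates and Fatou's lemma give
\[
\bigl\||w[f_1]-w[f_2]|_2\bigr\|_{(r)}\lesssim\bigl\||f_1-f_2|_0\bigr\|_{(r)} .
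\]
Therefore
\begin{equation}\label{eq:decay}
|w[f_1]-w[f_2]|\lesssim e^{-ct}\bigl\||f_1-f_2|_0\bigr\|_{(r)} .
\end{equation}

Now let $f,f'$ be the sources of $g,g'$. On $[0,3]$, the difference $g-g'$ solves a linear parabolic system with bounded coefficients in the frame $(T,e_a)$. By the Gaussian bounds, $|f-f'|_0$ tends to zero at infinity if $|g(0)-g'(0)|$ does. Likewise it lies in $L^q$ if $|g(0)-g'(0)|$ does.

Let $0<\delta<\epsilon$. Take a cutoff $\psi$, with derivatives bounded independently of $\delta$, that equals $1$ on the $1$-neighborhood of $\{|f-f'|_0>\delta\}$ and is supported in its $2$-neighborhood. The volume $\mathcal V(\delta)$ of this support is finite. In the $L^q$ case, $\mathcal V(\delta)=O(\delta^{-q})$, because a local average of $|f-f'|_0$ is at least a fixed multiple of $\delta$ on the support.

Put $f''=f'+\psi(f-f')$. Then $\sup|f-f''|_0\lesssim\delta$. Apply the Lipschitz dependence in \eqref{eq:fixed} to $f,f''$, and apply \eqref{eq:decay} to $f'',f'$. This gives
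\[
|w[f]-w[f']|\lesssim\delta+e^{-ct}\,\mathcal V(\delta)^{1/r}.
\]
Since $\delta$ is arbitrary, $\|g(t)-g'(t)\|_\infty\to0$. In the $L^q$ case, the choice $\delta=e^{-c't}$ with $c'>0$ small gives an exponential rate.
\end{proof}

\subsection{Eternal solutions}

\begin{proof}[Proof of Theorem \ref{thm:eternal}]
For small $\varphi\in L^\infty(N;\fp)$, let $u_\varphi\in\mathcal H$ be its Poisson integral (Theorem \ref{thm:poisson}). Let $w_\varphi$ solve \eqref{eq:fixed} with $w_0=(1+\Theta)u_\varphi$, and put $g_\varphi=\Psi(w_\varphi)$. This is an eternal solution of \eqref{eq:flow}. Parts (2) and (3) of Proposition \ref{prop:linear} give
\[
\|\varphi-\varphi'\|_\infty\le\sup|w_\varphi-w_{\varphi'}|\lesssim\|\varphi-\varphi'\|_\infty .
\]
The construction commutes with left translations, and $\exp(sT)$ acts on $N=G/\hat A$ by $e^{sD}$. This proves (b).

For (a), let $\Psi(w)$ be an eternal solution with $\epsilon_0=\sup|w|$ small. The proof of Theorem \ref{thm:stab}(a), started at time $t_0$, gives $\|\chi(t-t_0)w\|_\XX\lesssim\epsilon_0$. Letting $t_0\to-\infty$ and using Fatou's lemma gives $\|w\|_\XX\lesssim\epsilon_0$. So $w-\cK\cN(w)$ is a bounded eternal solution of the linear equation. It equals $(1+\Theta)u_\varphi$ for some $\varphi$ with $\|\varphi\|_\infty\lesssim\epsilon_0$. Uniqueness in \eqref{eq:fixed} gives $w=w_\varphi$.

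In (c), the translates subconverge by Theorem \ref{thm:local}. The limit is an eternal solution within $C\epsilon$ of $\bg$. After decreasing $\epsilon$, part (a) applies to it.

For (d), let $D=0$. By (b), the metric $g=g_\varphi$ is stationary, so $\rc(g)+g=\frac12\cL_Wg$. We argue as in \cite{GL}. The contracted Bianchi identity gives $\Delta_gW+\rc(W)=0$. Since $g$ is $C^2$-close to $\bg$, we have $\rc(g)\le-\frac12g$, and hence $\Delta_g|W|^2\ge|W|^2$. The field $W$ is bounded, so the Omori--Yau maximum principle gives $W=0$. Thus $g$ is Einstein. The last assertion follows from (c) by contradiction.
\end{proof}

\appendix

\section{Quoted theorems}

The first result is the standard local theory of the Ricci--DeTurck flow. The $C^0$-bound follows from the maximum principle applied to $|g-\bg|^2$, as in \cite{Sim}. The derivative bounds are \cite[Proposition 2.5]{Bam14}. We apply that proposition on a fixed cylinder about $e$, where $X$ is bounded, and use the left-invariance of \eqref{eq:Q}.

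\begin{thm}\label{thm:local}
If $\epsilon_0=\|g(0)-\bg\|_\infty$ is small, then \eqref{eq:flow} has a unique solution on $[0,3]$, and $|g-\bg|\lesssim\epsilon_0$ there. On $[1,3]$, the derivatives of $g-\bg$ up to order four are $O(\epsilon_0)$, and those of each higher order are bounded in terms of $\bg$ alone.
\end{thm}

The second result identifies the Poisson boundary of the hypoelliptic left-invariant operator $\Delta-T$ on $G=N\hat A$. Its hypothesis is that every root is negative on the drift $-(H+T)$, which holds because $d_i>0$.

\begin{thm}[Raugi \cite{Rau}; see also Damek \cite{Dam}]\label{thm:poisson}
There is an absolutely continuous probability measure $\nu$ on $N=G/\hat A$ such that
\[
\varphi\longmapsto u_\varphi,\qquad u_\varphi(p)=\int_N\varphi(p\cdot n)\,\nu(dn),
\]
is an isometry from $L^\infty(N)$ onto the space of bounded solutions of $Tu=\Delta u$ on $G$.
\end{thm}

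\begin{thm}[Bamler {\cite[Sections 4 and 5]{Bam15}}]\label{thm:bamler}
On an Einstein symmetric space of non-compact type with no real or complex hyperbolic factor, the $L^1$-norm of the heat kernel of $-\nabla^*\nabla+2\mathring R$ decays exponentially in time.
\end{thm}

\end{document}
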